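\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\sDelta}{\overline{\Delta}}
\newcommand{\snabla}{\overline{\nabla}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}


\title[The polyharmonic heat flow near spheres at every scale]{The geometric polyharmonic heat flow of hypersurfaces near spheres at every scale}
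\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geometric polyharmonic heat flows, among them surface diffusion and the triharmonic heat flow, for closed immersed hypersurfaces of any dimension $n\ge2$.
Our only assumption is that each connected piece of the initial hypersurface is close to some round sphere, relative to the diameter of the piece.
We prove that the flow is then embedded, exists for all time, and converges to a round sphere at the optimal exponential rate.
The assumption involves no derivatives, and allows both the tracefree curvature and the isoperimetric ratio to be arbitrarily large.
Using Morse theory, we show that it holds whenever the tracefree curvature is small in $L^n$.
The known convergence theorems for surfaces with small tracefree curvature in $L^2$ therefore extend to every dimension, and to a larger class of initial data when $n=2$.
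\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge2$ and $p\ge1$, put $m=2p+2$, and let $\Sigma$ be a closed, connected, oriented $n$-manifold.
A smooth family of immersions $f:\Sigma\times[0,T)\rightarrow\R^{n+1}$, with $f_t=f(\cdot,t)$ and $\Sigma_t=f_t(\Sigma)$, is a geometric polyharmonic heat flow of order $m$ if
\begin{equation}
\frac{\partial}{\partial t}f=-\big((-\Delta)^{p}H\big)\nu\,.\label{flow}\tag{GPHF}
\end{equation}
Here $\nu$ is the unit normal, $H$ the mean curvature and $\Delta$ the Laplacian of the induced metric.
For $p=1$ this is the surface diffusion flow, and for $p=2$ it is the geometric triharmonic heat flow of McCoy, Parkins and Wheeler \cite{MPW}.
We take from \cite{HP,MM} the following local existence result.

\begin{theorem}\label{Tste}
Each smooth immersion $f_0:\Sigma\rightarrow\R^{n+1}$ is the initial value of a unique smooth solution of \eqref{flow}, defined on a maximal interval $[0,T)$ with $0<T\le\infty$.
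\end{theorem}

The main theorem of \cite{MPW} concerns $n=p=2$.
It states that if the tracefree second fundamental form $A^o$ is initially small in $L^2$, then the flow is embedded, exists for all time and converges exponentially to a round sphere.
Wheeler \cite{W} had proved this for $n=2$, $p=1$.
Recently McCoy, Parkins, Wheeler and Wheeler \cite{MPWW} obtained global existence and convergence for $n=2$ and every $p$.
These works build on the analysis of the Willmore flow by Kuwert and Sch\"atzle \cite{KS1,KS2}, and rest on estimates for the $L^2$-norm of curvature, which is scale invariant only for surfaces.
In higher dimensions, the convergence results we know of treat $p=1$ and graphs over a sphere that are small in a norm stronger than $C^1$ (see \cite{EMS,EM}, and \cite{LSS} for local theory in $C^{1,\alpha}$).

In this paper we remove the restriction on the dimension, and replace the curvature hypothesis by a weaker one that contains no derivatives.
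For a bounded set $E\subset\R^{n+1}$ let
\[
\dev E=\inf_S\,\sup_{x\in E}\dist(x,S)\,,
\]
where $S$ ranges over all round $n$-spheres and hyperplanes.
For an immersion $f$ and $0<\rho\le\infty$ we set
\begin{equation}\label{Ebeta}
\beta(f,\rho)=\sup\Big\{\frac{\dev f(U)}{\diam f(U)}\;:\;U\subset\Sigma\text{ connected},\ 0<\diam f(U)\le\rho\Big\}\,,\qquad\beta(f)=\beta(f,\infty)\,.
\end{equation}
This is a spherical version of the flatness numbers of Reifenberg \cite{R} and Jones \cite{J}.
The number $\beta(f)$ is invariant under similarities.
The comparison sphere may change freely with $U$, and need not itself be close to $f(U)$.

Our first result compares $\beta$ with the tracefree curvature.
It holds for every closed connected hypersurface, with no smallness assumption.

\begin{theorem}[Sphericity estimate]\label{Tsph}
There is a constant $c$ depending only on $n$ such that every smooth immersion $f:\Sigma\rightarrow\R^{n+1}$ satisfies
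\[
\beta(f)\le c\,\Big(\int_\Sigma|A^o|^n\,d\mu\Big)^{\frac1n}\,.
\]
\end{theorem}

The proof counts critical points of height functions, in the manner of Chern and Lashof \cite{CL}.
Nomizu and Rodr\'iguez \cite{NR} characterised round spheres by such a count, and Shiohama and Xu \cite{SX} used one to bound Betti numbers by $\int|A^o|^nd\mu$ (see also \cite{V}).
To get a metric conclusion with a linear bound, we average over a convex body of height functions adapted to the immersion.

Along \eqref{flow} the signed enclosed volume and the area satisfy
\begin{equation}\label{Evolarea}
\frac{d}{dt}\text{Vol}(\Sigma_t)=-\int_\Sigma(-\Delta)^pH\,d\mu=0\,,\qquad
\frac{d}{dt}|\Sigma_t|=-\int_\Sigma H(-\Delta)^pH\,d\mu\le0\,.
\end{equation}
We use no other conserved or monotone quantity.
The lifespan is controlled by $\beta$ as follows.

\begin{theorem}[Lifespan Theorem]\label{Tlife}
There are $\varepsilon_0>0$ and $C<\infty$, depending only on $n$ and $p$, with the following property.
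If $f$ is a maximal solution of \eqref{flow} and $\beta(f_0,\rho)\le\varepsilon_0$ for some $\rho\in(0,\infty)$, then $T>\rho^m/C$ and
\begin{equation}\label{Elife}
t^{\frac1m}\vn{A^o}_\infty+t^{-\frac1m}\vn{f_t-f_0}_\infty\le C\beta(f_0,\rho)\qquad\text{for }0<t\le\rho^m/C\,.
\end{equation}
\end{theorem}

The closest precedent is the work of Hershkovits \cite{H1,H2} on the mean curvature flow of Reifenberg sets.
We owe to it the idea that closeness to a model at all scales can replace a curvature bound.
For fourth-order flows, Koch and Lamm \cite{KL} proved smoothing estimates with the same scaling for entire graphs with small Lipschitz constant.

The argument runs as follows.
We follow the flow for as long as $A^o$ is small and $H$ is bounded at the length scale $t^{1/m}$.
During this time each point moves by only a small multiple of $t^{1/m}$.
If the bound on $A^o$ were the first to fail, a blowup would produce a nonzero bounded solution of a linear parabolic equation with zero initial data, which is impossible.
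So the bound on $H$ fails first, and at that moment the whole hypersurface is smoothly close to a sphere of radius $t^{1/m}$.
Linearised stability then gives our main theorem, in which $d_{\mathcal H}$ is the Hausdorff distance and $B_1$ is the unit ball of $\R^{n+1}$.

\begin{theorem}[Global existence and convergence at the optimal rate]\label{Tmain}
Let $n\ge2$, $p\ge1$ and $\lambda=(2n+2)^p(n+2)$.
There are $\varepsilon_0>0$ and $C<\infty$, depending only on $n$ and $p$, such that every maximal solution of \eqref{flow} with
\begin{equation}\label{Esmall}
\beta(f_0)\le\varepsilon_0
\end{equation}
has $T=\infty$ and is an embedding at each $t\ge0$.
Let $V_0$ be the volume enclosed by $\Sigma_0$ and let $R=(V_0/|B_1|)^{1/(n+1)}$.
Then for some $x\in\R^{n+1}$
\begin{equation}\label{Emain}
d_{\mathcal H}\big(\Sigma_t,\Sp^n_R(x)\big)\le C\beta(f_0)\,R\,e^{-\lambda t/R^m}\qquad\text{for all }t\ge0\,.
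\end{equation}
For $t\ge3R^m$ we have $\Sigma_t=\{x+R(1+u(z,t))z:z\in\Sp^n\}$, where for every $k\in\mathbb N$
\begin{equation}\label{Emaink}
\vn{u(\cdot,t)}_{C^k(\Sp^n)}\le C(n,p,k)\,\beta(f_0)\,e^{-\lambda t/R^m}\,.
\end{equation}
\end{theorem}

Theorems \ref{Tsph} and \ref{Tmain} together give the following.

\begin{corollary}\label{Cmain}
There is an $\varepsilon_1=\varepsilon_1(n,p)>0$ such that, if $\int_\Sigma|A^o|^n\,d\mu\le\varepsilon_1$ at $t=0$, then all conclusions of Theorem \ref{Tmain} hold with the initial value of $\vn{A^o}_n$ in place of $\beta(f_0)$.
\end{corollary}

The case $n=2$ of Corollary \ref{Cmain} recovers the convergence theorems of \cite{MPW,MPWW,W}.
As in those papers, the threshold is not explicit.
Theorem \ref{Tmain} goes further even for $n=p=2$, since \eqref{Esmall} admits surfaces for which $\vn{A^o}_2$ and the isoperimetric ratio are as large as we please (Proposition \ref{Pexample}).
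It also admits every smooth hypersurface that is a small Lipschitz or quasiconformal perturbation of a sphere.
Neither the rate nor the power of $\beta(f_0)$ in \eqref{Emain} can be raised, and the exponent $n$ in Corollary \ref{Cmain} cannot be lowered.

At $t=0$, Corollary \ref{Cmain} says that a hypersurface with small $\vn{A^o}_n$ is embedded and lies within Hausdorff distance $CR\vn{A^o}_n$ of a sphere of radius $R$.
For $n=2$ this is known from Li and Yau \cite{LY} and De Lellis and M\"uller \cite{DLM}.
The higher-dimensional estimates known to us need a further hypothesis, such as convexity or a bound on $\vn{A}_r$ for some $r>n$; see \cite{DRG,G,P,RS}.

Section 2 collects notation and the results that we quote.
In Section 3 we prove interior estimates and a continuation criterion.
Section 4 contains the proof of Theorem \ref{Tsph}, and makes no use of the flow.
The blowup is carried out in Section 5, and Section 6 treats flows that start smoothly close to a sphere.
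Theorems \ref{Tlife} and \ref{Tmain} are proved in Sections 7 and 8.
Section 9 gives the examples mentioned above.

\section{Preliminaries}

An immersion $f:\Sigma\rightarrow\R^{n+1}$ has metric $g_{ij}=\inner{\partial_if,\partial_jf}$, measure $d\mu$ and second fundamental form $A_{ij}=-\inner{\partial_{ij}f,\nu}$.
We write $H=g^{ij}A_{ij}$ and $A^o=A-\frac1nHg$.
The $k$-th iterated covariant derivative is $\nabla_{(k)}$, and $\vn{\cdot}_r$ is the norm of $L^r(d\mu)$.
Constants $c$ depend only on $n$ and $p$ unless we say otherwise, and may change from line to line.

Tracing the Codazzi equations gives $\nabla^iA^o_{ij}=\frac{n-1}{n}\nabla_jH$.
Since $n\ge2$, it follows that
\begin{equation}\label{Ecodazzi}
|\nabla_{(k)}H|+|\nabla_{(k)}A|\le c\,|\nabla_{(k)}A^o|\qquad\text{for }k\ge1\,.
\end{equation}

A sphere or hyperplane $S$ through the origin is the zero set of a function
\begin{equation}\label{Eell}
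\ell(x)=\frac a2|x|^2+\inner{e,x}\,,\qquad |e|=1\,,
\end{equation}
where $a\ge0$ is the curvature of $S$.
If $a>0$ then $\ell(x)=\frac a2(|x+e/a|^2-a^{-2})$.
From this we see that, for all $a\ge0$,
\begin{equation}\label{Eellprop}
|D\ell|^2=1+2a\ell\,,\qquad
\frac12\dist(x,S)\le|\ell(x)|\le\dist(x,S)+\frac a2\dist(x,S)^2\,.
\end{equation}

The next lemma shows in particular that every smooth immersion satisfies the hypothesis of Theorem \ref{Tlife} for some $\rho$.

\begin{lemma}\label{Lchord}
Suppose the principal curvatures of $f$ lie in $[-K,K]$, and let $d$ be the intrinsic distance.
Then
\begin{equation}\label{Echord}
|f(q)-f(q')|\ge\tfrac12d(q,q')\qquad\text{whenever }d(q,q')\le1/K\,,
\end{equation}
and $\beta(f,\rho)\le2K\rho$ for every $\rho$.
\end{lemma}
\begin{proof}
The image $\gamma$ of a unit speed geodesic has $|\gamma''|\le K$, so $|\gamma(s)-\gamma(0)-s\gamma'(0)|\le Ks^2/2$.
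This gives \eqref{Echord}.
Let $U\ni q$ be connected with $r=\diam f(U)<1/(2K)$.
By \eqref{Echord}, $U$ contains no point at distance $1/K$ from $q$, and hence $d(q,\cdot)\le2r$ on $U$.
Thus $f(U)$ lies within $2Kr^2$ of the tangent plane at $q$.
This proves the second claim for $\rho<1/(2K)$.
For larger $\rho$ it holds because $\beta\le1$.
\end{proof}

We quote two standard results.
Fix $\alpha=\frac12$.
Let $\Cp^\alpha$ be the space of functions of space and time that are $\alpha$-H\"older continuous for the distance $|x-y|+|t-s|^{1/m}$.
Let $\Cp^{m,\alpha}$ consist of those $v$ for which $\partial_tv$ and all spatial derivatives of order at most $m$ lie in $\Cp^\alpha$.

\begin{theorem}[Schauder theory \cite{F,Si,So}]\label{Tschauder}
Let $\mathcal L=\sum_{|\gamma|\le m}b_\gamma D^\gamma$ be an operator on $Q=B_r\times(-\tau,0]\subset\R^n\times\R$ with $\vn{b_\gamma}_{\Cp^\alpha(Q)}\le K$ and $(-1)^{m/2}\sum_{|\gamma|=m}b_\gamma\zeta^\gamma\ge K^{-1}|\zeta|^m$.
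Let $Q'=B_{r'}\times(-\tau',0]$ with $r'<r$ and $\tau'<\tau$.
Then every smooth $v$ satisfies
\[
\vn{v}_{\Cp^{m,\alpha}(Q')}\le c(K,Q,Q')\big(\vn{\partial_tv+\mathcal Lv}_{\Cp^\alpha(Q)}+\vn{v}_{C^0(Q)}\big)\,.
\]
If $\mathcal L$ is an operator on $\Sp^n$ with smooth coefficients that has this form in local charts, then $v\mapsto(\partial_tv+\mathcal Lv,v(\cdot,0))$ is an isomorphism from $\Cp^{m,\alpha}(\Sp^n\times[0,1])$ onto $\Cp^\alpha(\Sp^n\times[0,1])\times C^{m,\alpha}(\Sp^n)$.
\end{theorem}

\begin{theorem}[Compactness of pointed immersions \cite{Sm}]\label{Tcompact}
Let $f_j:M_j^n\rightarrow\R^{n+1}$ be complete immersions and let $q_j\in M_j$.
Suppose that $f_j(q_j)$ is bounded and that $\sup_j\vn{\nabla_{(k)}A_j}_\infty<\infty$ for each $k\ge0$.
After passing to a subsequence, there are a complete immersion $\iota:M\rightarrow\R^{n+1}$ of a connected $n$-manifold, a point $q\in M$, an exhaustion of $M$ by open sets $\Omega_j\ni q$, and embeddings $\phi_j:\Omega_j\rightarrow M_j$ with $\phi_j(q)=q_j$, such that $f_j\circ\phi_j\rightarrow\iota$ locally smoothly.
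\end{theorem}

\section{Evolution equations and interior estimates}

Write $F=(-\Delta)^pH$.
The usual variation formulae give, under \eqref{flow},
\begin{equation}\label{Eevol}
\frac{\partial}{\partial t}g=-2FA\,,\qquad
\frac{\partial}{\partial t}\nu=\nabla F\,,\qquad
\frac{\partial}{\partial t}A_{ij}=\nabla_i\nabla_jF-FA_{ik}A^k_j\,.
\end{equation}
The flow is unchanged if $\nu$ is replaced by $-\nu$.
If $f$ is a solution, so is $r^{-1}f(\cdot,r^mt)$ for each $r>0$.

\begin{lemma}\label{Lparam}
Let $f$ solve \eqref{flow} on a bounded interval $I\ni t_0$, with $|\nabla_{(k)}A|\le K_k$ for all $k\ge0$.
Then the metrics $g(t)$ are uniformly equivalent, and every space-time derivative of $f$ of positive order, taken with respect to $g(t_0)$, is bounded.
The bounds depend only on $n$, $p$, $|I|$, the order of the derivative and the $K_k$.
\end{lemma}
\begin{proof}
This is the argument of \cite[Section 14]{Ha} and \cite{KS2}.
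The first claim follows by integrating $|\partial_tg|_g\le c$.
Let $\hat\nabla$ be the connection of $g(t_0)$ and let $\Gamma=\nabla-\hat\nabla$.
Then $\Gamma(t_0)=0$, and $\partial_t\Gamma$ is a linear combination of contractions of $\nabla(FA)$ with $g^{-1}$.
Induction on $l$, with an integration in time at each step, bounds $\hat\nabla_{(l)}\nabla_{(k)}A$ and $\hat\nabla_{(l)}\Gamma$ for all $k$ and $l$.
The equations $\nabla_{(2)}f=-A\nu$ and $\partial_i\nu=A_i^j\partial_jf$ then bound the spatial derivatives of $f$, and \eqref{flow} converts time derivatives into spatial ones.
\end{proof}

\begin{proposition}[Interior estimates]\label{Pinterior}
Let $f$ solve \eqref{flow} on $[-\tau,0]$, with $|\nabla_{(k)}A|\le K$ for $0\le k\le m$.
Then at $t=0$ we have $|\nabla_{(k)}A|\le c(k,K,\tau)$ for every $k$.
\end{proposition}
\begin{proof}
In this proof constants may depend on $K$ and $\tau$.
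Fix $q\in\Sigma$, and choose coordinates in which $f_0(q)=0$ and the tangent plane at $q$ is horizontal.
Since $|A|\le K$, there is an $r=r(K)>0$ such that a neighbourhood of $q$ is parametrised by $y\in B_{3r}\subset\R^n$, with $f_0(y)=(y,h(y))$ and $|Dh|\le\frac12$.
We have $|\partial_tf|\le c$ and $|\partial_t\partial_if|\le(|\nabla F|+|F||A|)|\partial_if|\le c|\partial_if|$.
After decreasing $\tau$ in terms of $K$, we therefore have $|f_t-f_0|\le r$ and $|Df_t-Df_0|\le\frac12$ on $B_{3r}\times[-\tau,0]$.
The horizontal part of $f_t$ is then a diffeomorphism of $B_{3r}$ onto a set containing $B_r$.
So part of the flow is the graph of a function $u$ on $B_r\times[-\tau,0]$ with $|Du|\le2$.

For a graph, $A_{ij}=-u_{ij}(1+|Du|^2)^{-1/2}$ and the Christoffel symbols are $u_ku_{ij}(1+|Du|^2)^{-1}$.
By induction the hypothesis gives $|D^ju|\le c$ for $j\le m+2$.
The flow equation becomes
\begin{equation}\label{Egraph}
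\partial_tu+(-1)^{p+1}g^{i_1j_1}\cdots g^{i_{p+1}j_{p+1}}u_{i_1j_1\dots i_{p+1}j_{p+1}}=b(Du,\dots,D^{m-1}u)\,,
\end{equation}
where $b$ is smooth and $g^{ij}=\delta^{ij}-u_iu_j(1+|Du|^2)^{-1}$.
In particular $|\partial_tu|\le c$, and interpolation gives $\vn{u(\cdot,t)-u(\cdot,s)}_{C^m}\le c|t-s|^{1/(m+1)}$.
Hence $D^ju$ is bounded in $\Cp^\alpha$ for $j\le m$.

Suppose that $l\ge1$ and that $D^ju$ is bounded in $\Cp^\alpha$ on some cylinder for $j\le m+l-1$.
Differentiating \eqref{Egraph} $l$ times in space shows that $D^lu$ solves a linear equation with the same principal part, whose right hand side is a smooth function of $Du,\dots,D^{m+l-1}u$.
Theorem \ref{Tschauder} bounds $D^{m+l}u$ in $\Cp^\alpha$ on a smaller cylinder.
By induction all spatial derivatives of $u$ are bounded at $(0,0)$.
\end{proof}

\begin{corollary}\label{Ccont}
If a maximal solution has $T<\infty$, then $\max_{k\le m}\vn{\nabla_{(k)}A}_\infty$ is unbounded as $t\nearrow T$.
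\end{corollary}
\begin{proof}
Otherwise Proposition \ref{Pinterior} bounds every $\nabla_{(k)}A$ on $[T/2,T)$.
By Lemma \ref{Lparam}, $f_t$ converges smoothly to an immersion as $t\nearrow T$, and Theorem \ref{Tste} continues the flow past $T$.
\end{proof}

\section{The sphericity estimate}

Stereographic projection turns spheres into hyperplane sections of $\Sp^{n+1}\subset\R^{n+2}$.
We therefore first show that a nearly umbilic hypersurface of $\Sp^{n+1}$ lies in a thin slab.
Constants in this section depend only on $n$.

\begin{proposition}\label{Pslab}
Let $X:\Sigma\rightarrow\Sp^{n+1}$ be a smooth immersion, with tracefree second fundamental form $A^o$ in $\Sp^{n+1}$.
For $\xi\in\R^{n+2}$ let $h_\xi=\inner{\xi,X}$.
Then
\[
W:=\min_{|\xi|=1}\osc_\Sigma h_\xi\le c\,\vn{A^o}_n\,.
\]
\end{proposition}
\begin{proof}
We may assume $W>0$.
Then $\xi\mapsto\osc h_\xi$ is a norm on $\R^{n+2}$, and its closed unit ball $\K$ satisfies
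\begin{equation}\label{EK}
\overline{B}_{1/2}\subset\K\subset\overline{B}_{1/W}\,.
\end{equation}
Let $\nu$ be the unit normal of $X$ in $\Sp^{n+1}$ and let $\kappa_1\le\dots\le\kappa_n$ be the principal curvatures.
A point $q$ is critical for $h_\xi$ exactly when $\xi$ lies in the plane $N_q$ spanned by $X(q)$ and $\nu(q)$.
If $\xi=sX(q)+\tau\nu(q)$, then $\nabla_{(2)}h_\xi(q)=-sg-\tau A$.
The map $(q,s,\tau)\mapsto sX(q)+\tau\nu(q)$ from $\Sigma\times\R^2$ to $\R^{n+2}$ has Jacobian
\[
J_q(\xi)=\prod_{i=1}^n|s+\tau\kappa_i|=|\det\nabla_{(2)}h_\xi(q)|\,.
\]
By Sard's theorem, $h_\xi$ is thus a Morse function for almost every $\xi$.
Define
\begin{gather*}
\K_q=\K\cap N_q\,,\qquad
\mathcal I_q=\{\xi\in\K_q:\min h_\xi<h_\xi(q)<\max h_\xi\}\,,\\
\mathcal S_q=\{\xi\in\K_q:\nabla_{(2)}h_\xi(q)\text{ has eigenvalues of both signs}\}\,.
\end{gather*}
By the area formula, $\int_\Sigma\int_{\K_q}J_q\,d\xi\,d\mu$ is the integral over $\xi\in\K$ of the number of critical points of $h_\xi$.
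With $\mathcal I_q$ in place of $\K_q$ we count the critical points that are not global extrema, and with $\mathcal S_q$ we count the saddles.
In particular
\begin{equation}\label{Es1}
2|\K|\le\int_\Sigma\int_{\K_q}J_q\,d\xi\,d\mu\,.
\end{equation}

We first claim that, for every $q$,
\begin{equation}\label{Es2}
\int_{\K_q}J_q\,d\xi\le c\int_{\mathcal I_q}J_q\,d\xi\,.
\end{equation}
Put $\chi(\xi)=\max h_\xi-h_\xi(q)$.
Then $|\chi(\xi)-\chi(\xi')|\le\osc h_{\xi-\xi'}$, and $\chi(\xi)+\chi(-\xi)=1$ on the closed curve $\partial\K_q$.
The odd function $\chi(\xi)-\chi(-\xi)$ vanishes at some point $\xi_0$ of this curve, and there $\chi(\pm\xi_0)=\frac12$.
For $\xi\in\frac12\xi_0+\frac15\K_q$ we then have $\xi\in\K_q$ and $\chi(\pm\xi)\ge\frac14-\frac15>0$.
Hence
\[
\tfrac12\xi_0+\tfrac15\K_q\subset\mathcal I_q\,.
\]
By John's ellipsoid theorem there are linear coordinates on $N_q$ in which $\K_q$ lies between the discs of radii $1$ and $\sqrt2$ about the origin.
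In these coordinates $\K_q\subset B_3(\xi_0/2)$ and $B_{1/5}(\xi_0/2)\subset\mathcal I_q$.
Now $J_q$ is the modulus of a polynomial of degree at most $n$ in two variables.
The space of such polynomials is finite-dimensional and translation invariant, and on it the norms of $L^1(B_3)$ and $L^1(B_{1/5})$ are equivalent.
This proves \eqref{Es2}.

Next, suppose that $h_\xi$ is a Morse function with $n_i$ critical points of index $i$.
Since $\Sigma$ is connected, the Morse inequalities for $\pm h_\xi$ give $n_0-1\le n_1$ and $n_n-1\le n_{n-1}$.
The number of critical points that are not global extrema is therefore at most
\[
(n_0-1)+(n_n-1)+\sum_{i=1}^{n-1}n_i\le3\sum_{i=1}^{n-1}n_i\,,
\]
where we used $n\ge2$.
Integrating over $\K$ yields
\begin{equation}\label{Es3}
\int_\Sigma\int_{\mathcal I_q}J_q\,d\xi\,d\mu\le3\int_\Sigma\int_{\mathcal S_q}J_q\,d\xi\,d\mu\,.
\end{equation}

Finally, if $\xi\in\mathcal S_q$ then the numbers $s+\tau\kappa_i$ take both signs, so each has modulus at most $|\tau|(\kappa_n-\kappa_1)$.
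By \eqref{EK} this is at most $\sqrt2\,|A^o|/W$.
By convexity and \eqref{EK}, $\K$ contains $\frac12\K_q+(B_{1/4}\cap N_q^\perp)$, and so the area of $\K_q$ is at most $c|\K|$.
Thus
\begin{equation}\label{Es4}
\int_{\mathcal S_q}J_q\,d\xi\le c\,W^{-n}|A^o(q)|^n\,|\K|\,.
\end{equation}
Combining \eqref{Es1}--\eqref{Es4} and cancelling $|\K|$ gives $W^n\le c\int_\Sigma|A^o|^nd\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsph}]
Let $U$ be as in \eqref{Ebeta}; we may take $U$ closed.
After a similarity, $f(U)$ has diameter $1$ and contains both the origin and a point $x_1$ with $|x_1|=1$.
Let
\[
X=\Psi\circ f\,,\qquad\Psi(x)=\frac{(2x,|x|^2-1)}{1+|x|^2}\,.
\]
A conformal change $e^{2\varphi}$ of the ambient metric multiplies differences of principal curvatures by $e^{-\varphi}$ and the measure by $e^{n\varphi}$.
Hence $\vn{A^o}_n$ is the same for $X$ as for $f$.
By Proposition \ref{Pslab} it suffices to show that $\dev f(U)\le8W$, and for this we may assume $W\le\frac12$.

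Let $\xi=(\xi',\xi'')\in\R^{n+1}\times\R$ be a unit vector with $\osc h_\xi=W$.
Then
\[
\inner{\xi,\Psi(x)-\Psi(0)}=\frac{2P(x)}{1+|x|^2}\,,\qquad P(x)=\xi''|x|^2+\inner{\xi',x}\,,
\]
and so $|P|\le W$ on $f(U)$.
Evaluating at $x_1$ gives $|\xi''|\le|\xi'|+\frac12$.
Since $|\xi'|+|\xi''|\ge1$, we find $|\xi'|\ge\frac14$.
One of $\pm P/|\xi'|$ has the form \eqref{Eell}, and by \eqref{Eellprop} its zero set is within distance $8W$ of every point of $f(U)$.
\end{proof}

\section{Construction of the blowup}

For $0<\delta\le1$ we consider solutions that satisfy the scale-invariant bounds
\begin{equation}\label{Eboot}
|H|\le n\,t^{-\frac1m}\,,\qquad|\nabla_{(k)}A^o|\le\delta\,t^{-\frac{k+1}{m}}\quad\text{for }0\le k\le m\,.
\end{equation}
Suppose \eqref{Eboot} holds on $\Sigma\times(0,t_1]$.
Then the principal curvatures have modulus at most $2t^{-1/m}$.
By \eqref{Ecodazzi} we also have $|\partial_tf|\le c|\nabla_{(2p)}A^o|\le c\,\delta\,t^{\frac1m-1}$, and hence
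\begin{equation}\label{Emove}
|f_t-f_s|\le c_1\delta\,t^{\frac1m}\qquad\text{for }0\le s\le t\le t_1\,,
\end{equation}
with $c_1=c_1(n,p)$.
We shall show that the second bound in \eqref{Eboot} improves when $\beta$ is much smaller than $\delta$.
The first step is an equation for the height of the flow above a fixed sphere.

\begin{lemma}\label{Lheight}
Let $f$ solve \eqref{flow} and let $\ell$ be as in \eqref{Eell}.
Put $w=\ell\circ f$ and $\sigma=\inner{D\ell(f),\nu}$.
Wherever $\sigma>0$ we have
\begin{equation}\label{EAo}
A^o=-\sigma^{-1}\Big(\nabla_{(2)}w-\frac1n(\Delta w)g\Big)\,,
\end{equation}
and $v=w$ solves the linear equation
\begin{equation}\label{Eheight}
\frac{\partial v}{\partial t}=\sigma(-\Delta)^p\bigg[\frac1\sigma\Big(\Delta v+\frac{na}{1+\sigma}\big(2av-\inner{\nabla w,\nabla v}\big)\Big)\bigg]\,.
\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives $\nabla_{(2)}w=ag-\sigma A$.
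The tracefree part of this identity is \eqref{EAo}, and its trace is
\[
H-na=-\sigma^{-1}\big(\Delta w+na(\sigma-1)\big)\,.
\]
By \eqref{Eellprop}, $\sigma^2+|\nabla w|^2=1+2aw$, so $\sigma-1=(2aw-|\nabla w|^2)/(1+\sigma)$.
Since $p\ge1$, we have $\partial_tw=-\sigma(-\Delta)^p(H-na)$, and substituting gives \eqref{Eheight}.
\end{proof}

\begin{lemma}\label{Lunique}
Let $M\subset\R^{n+1}$ be a sphere or hyperplane of curvature $a\ge0$.
Suppose that $v\in C^\infty(M\times(0,1])$ satisfies $\partial_tv=(-\Delta)^p(\Delta+na^2)v$ and $|v|\le c\,t^{1/m}$.
Then $v\equiv0$.
\end{lemma}
\begin{proof}
Suppose $a>0$ and let $Y$ be a spherical harmonic.
Then $\int_MvY\,d\mu$ solves a linear homogeneous ordinary differential equation with constant coefficient, and tends to zero as $t\searrow0$.
It therefore vanishes.

Suppose $a=0$.
Fix $s\in(0,1]$ and a Schwartz function $\varphi$ on $M=\R^n$.
For $t\in[0,s]$ define $\varphi_t$ by $\hat\varphi_t(\zeta)=e^{-(s-t)|\zeta|^m}\hat\varphi(\zeta)$.
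These functions form a bounded set in the Schwartz space and solve the adjoint equation.
Test the equation for $v$ with $\varphi_t$ times a spatial cutoff, and move all derivatives onto the test function.
As $v$ is bounded, the cutoff can be removed, and we find that $\int v(\cdot,t)\varphi_t\,dx$ is constant on $(0,s]$.
It tends to zero as $t\searrow0$, so $\int v(\cdot,s)\varphi\,dx=0$.
\end{proof}

The following proposition is the main step.
Its proof uses the classical device of dividing by the small quantity and passing to a linear limit, as in \cite{Si}.

\begin{proposition}\label{Pkey}
There is a $\Lambda=\Lambda(n,p)\ge1$ with the following property.
Let $0<\delta\le1/\Lambda$, and let $f$ be a solution of \eqref{flow} on $[0,1]$ that satisfies \eqref{Eboot} on $(0,1]$.
If $\beta(f_0,\Lambda)\le\delta/\Lambda^2$, then
\[
|\nabla_{(k)}A^o|\le\frac\delta2\qquad\text{at }t=1\text{, for }0\le k\le m\,.
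\]
\end{proposition}
\begin{proof}
Suppose the claim fails for $\Lambda=j$, for every $j\in\mathbb N$.
Then there are $\delta_j\le1/j$, solutions $f_j$ on closed manifolds $M_j$ that satisfy the hypotheses, and points $q_j\in M_j$ with
\begin{equation}\label{Econtra}
\max_{k\le m}|\nabla_{(k)}A^o_j|(q_j,1)>\frac{\delta_j}{2}\,.
\end{equation}
We pass to subsequences without relabelling.

Let $U_j$ be the intrinsic ball of radius $j/3$ about $q_j$ at time $1$.
It is connected, and by \eqref{Emove} the set $f_j(U_j,0)$ has diameter at most $2j/3+2c_1\delta_j\le j$ for large $j$.
So $f_j(U_j,0)$ lies within distance $2\delta_j/j$ of a sphere or hyperplane $S_j$.
Using \eqref{Emove} again,
\begin{equation}\label{Edist}
\dist(f_j(\cdot,t),S_j)\le\delta_j\Big(c_1t^{\frac1m}+\frac2j\Big)\qquad\text{on }U_j\times[0,1]\,.
\end{equation}
Translate so that the origin is a point of $S_j$ nearest to $f_j(q_j,1)$.
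Then $f_j(q_j,1)\rightarrow0$, and $S_j$ is the zero set of a function $\ell_j$ of the form \eqref{Eell}, with curvature $a_j$.

By \eqref{Eboot}, \eqref{Ecodazzi} and Proposition \ref{Pinterior}, every $\nabla_{(k)}A_j$ is bounded on $M_j\times[\theta,1]$ uniformly in $j$, for each $\theta>0$.
Apply Theorem \ref{Tcompact} to the immersions $f_j(\cdot,1)$ and the points $q_j$.
As $\delta_j\rightarrow0$, the limit $\iota:M\rightarrow\R^{n+1}$ is totally umbilic.
It is also complete, so it is a covering of a sphere or hyperplane.
Since $n\ge2$ the covering is trivial, and we identify $M$ with its image.
We now pull back by $\phi_j$ and suppress this in the notation.
Each compact subset of $M$ lies in $U_j$ for large $j$.
By Lemma \ref{Lparam} and \eqref{Emove}, $f_j$ converges to the time-independent map $\iota$ locally smoothly on $M\times(0,1]$.

By \eqref{Edist}, $\dist(x,S_j)\rightarrow0$ for every $x\in M$.
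In particular the diameters of the $S_j$ are bounded below, so the $a_j$ are bounded.
We may therefore assume that $\ell_j$ converges to a function $\ell$ of the form \eqref{Eell}.
By \eqref{Eellprop}, $\ell$ vanishes on $M$.
Hence $M=\{\ell=0\}$, and $a=\lim a_j$ is the curvature of $M$.
Define $w_j$ and $\sigma_j$ as in Lemma \ref{Lheight}.
After reversing $\nu_j$ where necessary, $w_j\rightarrow0$ and $\sigma_j\rightarrow1$ locally smoothly on $M\times(0,1]$.

Now set $v_j=w_j/\delta_j$.
By \eqref{Edist} and \eqref{Eellprop}, on each compact subset of $M\times(0,1]$ we have
\[
|v_j|\le2\Big(c_1t^{\frac1m}+\frac2j\Big)
\]
for large $j$.
The function $v_j$ solves the linear equation \eqref{Eheight}, whose coefficients converge locally smoothly to those of $\partial_tv=(-\Delta)^p(\Delta+na^2)v$ on $M$.
Theorem \ref{Tschauder}, applied to \eqref{Eheight} and its derivatives, bounds all derivatives of $v_j$ locally on $M\times(0,1]$.
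So $v_j$ converges locally smoothly to a solution $v$ of the limit equation with $|v|\le2c_1t^{1/m}$.
By Lemma \ref{Lunique}, $v\equiv0$.
Then \eqref{EAo} shows that $A^o_j/\delta_j\rightarrow0$ locally smoothly on $M\times(0,1]$, which contradicts \eqref{Econtra}.
\end{proof}

\section{Preserved closeness to the sphere}

We first describe a hypersurface on which the bound for $H$ in \eqref{Eboot} is attained at $t=1$.

\begin{lemma}\label{Lclose}
Suppose $f:\Sigma\rightarrow\R^{n+1}$ has $\max|H|=n$ and $|\nabla_{(k)}A^o|\le\delta$ for $0\le k\le m$.
If $\delta$ is small enough, depending on $n$ and $p$, then there are a diffeomorphism $\phi:\Sp^n\rightarrow\Sigma$ and a point $x_*\in\R^{n+1}$ with
\[
\vn{f\circ\phi-x_*-\id}_{C^{m+1}(\Sp^n)}\le c\,\delta\,.
\]
\end{lemma}
\begin{proof}
Choose the orientation and a point $q$ so that $H(q)=n$.
By \eqref{Ecodazzi}, $|A-g|\le c\delta$ on the intrinsic ball of radius $5$ about $q$, so the sectional curvatures there are at least $\frac12$.
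As $5>\sqrt2\pi$, the Bonnet--Myers argument shows that no geodesic of length $5$ from $q$ is minimising.
The ball is therefore all of $\Sigma$, and $|\nabla_{(k)}(A-g)|\le c\delta$ on $\Sigma$ for $0\le k\le m$.

In particular the Gauss map $\nu:\Sigma\rightarrow\Sp^n$ is a covering, and hence a diffeomorphism.
Put $x_*=f(q)-\nu(q)$.
Since $\partial_i(f-\nu)=g^{jk}(g_{ij}-A_{ij})\partial_kf$, the function $f-\nu-x_*$ has norm at most $c\delta$ in $C^{m+1}(\Sigma,g)$.
The round metric pulls back under $\nu$ to $A_{ik}A^k_j$, which is within $c\delta$ of $g$ in $C^m$.
The two metrics thus define uniformly equivalent $C^{m+1}$ norms on functions, and we may take $\phi=\nu^{-1}$.
\end{proof}

The next result is a case of the principle of linearised stability for a manifold of equilibria; compare \cite{EMS,PSZ} and \cite[Section 10]{MPW}.
We give a proof because we need both the exact rate and the linear dependence on the data.

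\begin{proposition}\label{Pstab}
There is an $\eta_0=\eta_0(n,p)>0$ with the following property.
Let $f_0:\Sp^n\rightarrow\R^{n+1}$ be smooth, with $\vn{f_0-\id}_{C^{m+1}}\le\eta\le\eta_0$.
Then the solution of \eqref{flow} exists and is embedded for all $t\ge0$.
There are $x$ and $R$ with $|x|+|R-1|\le c\eta$ such that $\Sigma_t=\{x+R(1+u(z,t))z:z\in\Sp^n\}$, where
\[
\vn{u(\cdot,t)}_{C^k}\le c(k)\,\eta\,e^{-\lambda t/R^m}
\]
for $t\ge0$ if $k\le m$, and for $t\ge1$ if $k>m$.
\end{proposition}
\begin{proof}
Let $\vn{\cdot}$ be the norm of $C^{m,\alpha}(\Sp^n)$, and let $\snabla$ and $\sDelta$ refer to the round metric.
By the inverse function theorem, $f_0$ is a reparametrisation of a radial graph $z\mapsto(1+u_0(z))z$ with $\vn{u_0}\le c\eta$.
A family of radial graphs solves \eqref{flow}, up to tangential diffeomorphisms, exactly when
\begin{equation}\label{Eradial}
\partial_tu=\mathcal G[u]:=-\frac{\sqrt{(1+u)^2+|\snabla u|^2}}{1+u}\,(-\Delta)^pH\,.
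\end{equation}
Here $\mathcal G[u]$ is a smooth function of $z$ and the derivatives of $u$ of order at most $m$, and $\mathcal G[0]=0$.
To first order $H=n-\sDelta u-nu$, so the linearisation of $\mathcal G$ at $0$ is $-L$, where
\[
L=(-\sDelta)^p(-\sDelta-n)\,.
\]
On spherical harmonics of degree $l$, $L$ has eigenvalue $\mu_l^p(\mu_l-n)$ with $\mu_l=l(l+n-1)$.
This is zero for $l=0,1$, equals $\lambda$ for $l=2$, and is larger for $l>2$.
Let $\Pi$ be the $L^2$-projection onto $\ker L$.
Since $e^{-L}$ is bounded from $L^2$ to $C^{m,\alpha}$, the norm
\[
\vn{v}_*=\sup_{j\in\mathbb N_0}e^{\lambda j}\vn{e^{-jL}v}
\]
is equivalent to $\vn{\cdot}$ on $\ker\Pi$.
It satisfies $\vn{e^{-L}v}_*\le e^{-\lambda}\vn{v}_*$.

By Theorem \ref{Tschauder} and the inverse function theorem, \eqref{Eradial} has a solution in $\Cp^{m,\alpha}(\Sp^n\times[0,1])$ for each small $u_0$, and this solution depends smoothly on $u_0$.
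When $u_0$ is smooth, so is the solution, and by uniqueness it represents the flow of Theorem \ref{Tste}.
The time-one map $\Phi$ is smooth near $0$, with $\Phi(0)=0$ and $D\Phi(0)=e^{-L}$.
The sphere with centre $x$ and radius $1+b$ has graph function $b+\inner{x,z}+O(|x|^2+b^2)$.
The spheres near $\Sp^n$ are therefore parametrised by a smooth map $\psi$, defined near $0\in\ker L$, with $\psi(0)=0$ and $\Pi\psi(y)=y$.
Spheres are stationary, so $\Phi\circ\psi=\psi$.

Put $u_j=\Phi^j(u_0)$, $y_j=\Pi u_j$ and $v_j=u_j-\psi(y_j)\in\ker\Pi$.
As long as $u_j$ is small, the mean value theorem on the segment from $\psi(y_j)$ to $u_j$ gives
\[
u_{j+1}=\psi(y_j)+e^{-L}v_j+E_j\,,\qquad\vn{E_j}\le c\vn{u_j}\vn{v_j}\,.
\]
Thus $y_{j+1}-y_j=\Pi E_j$ and $v_{j+1}=e^{-L}v_j+E_j+\psi(y_j)-\psi(y_{j+1})$, so that
\begin{equation}\label{Eiter}
\vn{y_{j+1}-y_j}\le c_2\vn{u_j}\vn{v_j}_*\,,\qquad
\vn{v_{j+1}}_*\le\big(e^{-\lambda}+c_2\vn{u_j}\big)\vn{v_j}_*\,.
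\end{equation}
Note that $e^{-\lambda}<\frac14$.
Suppose that $u_i$ is small and $c_2\vn{u_i}\le\frac14$ for all $i<j$.
Then \eqref{Eiter} gives $\vn{v_j}_*\le2^{-j}\vn{v_0}_*$ and $\vn{y_j-y_0}\le\vn{v_0}_*$, whence $\vn{u_j}\le c\eta$ with $c$ independent of $j$.
For small $\eta_0$ these bounds hold for all $j$ by induction.
So the flow is a radial graph, and in particular embedded, for all time.
Moreover $y_j$ converges to some $y_\infty$, and $\vn{u_j-\psi(y_\infty)}\le c\eta2^{-j}$.
Smooth dependence on the data gives
\begin{equation}\label{Ebetween}
\vn{u(\cdot,t)-\psi(y_\infty)}\le c\vn{u_j-\psi(y_\infty)}\qquad\text{for }j\le t\le j+1\,.
\end{equation}
Hence $\Sigma_t$ converges to a sphere $\Sp^n_R(x)$ with $|x|+|R-1|\le c\eta$.

Now repeat the argument for the flow $R^{-1}(f(\cdot,R^mt)-x)$, which satisfies the hypothesis with $c\eta$ in place of $\eta$.
This time $y_\infty=0$, so $\vn{u_j}\le c\eta2^{-j}$.
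By \eqref{Eiter},
\[
\vn{v_j}_*\le e^{-\lambda j}\vn{v_0}_*\prod_{i\ge0}(1+c\eta2^{-i})\le c\eta e^{-\lambda j}\,,\qquad
\vn{y_j}\le\sum_{i\ge j}\vn{y_{i+1}-y_i}\le c\eta e^{-\lambda j}\,.
\]
Together with \eqref{Ebetween} this proves the estimate for $k\le m$.

The induction in the proof of Proposition \ref{Pinterior} bounds all derivatives of $u$ for $t\ge\frac14$.
Writing $\mathcal G[u]=\int_0^1D\mathcal G[su]\,u\,ds$, we may regard \eqref{Eradial} as a linear homogeneous parabolic equation whose coefficients have bounded derivatives of all orders there.
Theorem \ref{Tschauder} then gives $\vn{u(\cdot,t)}_{C^k}\le c(k)\sup_{[t-1/4,t]}\vn{u}_{C^0}$ for $t\ge\frac12$.
Undoing the rescaling completes the proof.
\end{proof}

\section{Proof of the lifespan theorem}

The following lemma combines the two previous sections.
We allow $\rho=\infty$ for later use.

\begin{lemma}\label{Lalt}
There is an $\varepsilon_0=\varepsilon_0(n,p)>0$ with the following property.
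Let $f$ be a maximal solution with $\beta(f_0,\rho)\le\varepsilon$, where $0<\varepsilon\le2\varepsilon_0$ and $0<\rho\le\infty$, and put $\delta=\Lambda^2\varepsilon$.
Then there is a $t_*\in(0,T)$ such that \eqref{Eboot} holds on $(0,t_*]$ and at least one of the following is true:
\begin{enumerate}
\item[(i)] $t_*>(\rho/\Lambda)^m$;
\item[(ii)] up to translation and reparametrisation, $t_*^{-1/m}f_{t_*}$ satisfies the hypothesis of Proposition \ref{Pstab} with $\eta=c\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $\varepsilon_0$ so small that $\delta\le1/\Lambda$, that Lemma \ref{Lclose} applies, and that its bound $c\delta$ is at most $\eta_0$.
Let $t_*$ be the supremum of those $s<T$ for which \eqref{Eboot} holds on $\Sigma\times(0,s]$.
Since $f$ is smooth up to $t=0$, we have $t_*>0$.

Every height function on $\Sigma_t$ has at least two critical points, so $\int_\Sigma|\det A_i^j|\,d\mu\ge|\Sp^n|$.
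With \eqref{Eboot} and \eqref{Evolarea} this gives $|\Sp^n|\le2^nt^{-n/m}|\Sigma_0|$ for $t<t_*$.
Hence $t_*$ is finite.
By \eqref{Ecodazzi} and Corollary \ref{Ccont}, $t_*<T$.
It follows that \eqref{Eboot} holds at $t_*$, and that one of its inequalities is an equality at some point at that time.

Suppose that (i) fails, and rescale so that $t_*=1$.
Then $\rho\ge\Lambda$, so $\beta(f_0,\Lambda)\le\varepsilon=\delta/\Lambda^2$.
By Proposition \ref{Pkey}, all the inequalities for $A^o$ in \eqref{Eboot} are strict at $t=1$.
Therefore $\max|H|=n$ at $t=1$, and Lemma \ref{Lclose} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlife}]
Apply Lemma \ref{Lalt} with any $\varepsilon\in(\beta(f_0,\rho),2\varepsilon_0]$.
By \eqref{Eboot} and \eqref{Emove}, the left hand side of \eqref{Elife} is at most $c\varepsilon$ on $(0,t_*]$.
In case (i) this interval contains $(0,(\rho/\Lambda)^m]$.
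In case (ii), rescale so that $t_*=1$.
Proposition \ref{Pstab} gives $T=\infty$, and $|A^o|+|\partial_tf|\le c\vn{u}_{C^m}\le c\varepsilon e^{-t}$ for $t\ge1$.
So the left hand side of \eqref{Elife} is at most $c\varepsilon$ for all $t>0$.
In either case we conclude by letting $\varepsilon\searrow\beta(f_0,\rho)$.
\end{proof}

\section{Global analysis of the flow}

It remains to prove embeddedness before the time $t_*$ and to collect the estimates.
No avoidance principle is available.
We show instead that a double point would still be visible at time $t_*$.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Apply Lemma \ref{Lalt} with $\rho=\infty$ and any $\varepsilon\in(\beta(f_0),2\varepsilon_0]$.
Then (ii) holds, and we rescale so that $t_*=1$.
By Proposition \ref{Pstab}, $T=\infty$, the flow is embedded for $t\ge1$, and it converges to a sphere $\Sp^n_R(x)$ with $|R-1|\le c\varepsilon$.
The same proposition gives \eqref{Emain} for $t\ge1$ and \eqref{Emaink} for $t\ge2$, with $\varepsilon$ in place of $\beta(f_0)$.
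By \eqref{Emove}, $d_{\mathcal H}(\Sigma_t,\Sigma_1)\le c\varepsilon$ for $0\le t\le1$, so \eqref{Emain} extends to these times.
For small $\varepsilon_0$ we have $3R^m\ge2$.
Both estimates are scale invariant, and the limit sphere of the original flow does not depend on $\varepsilon$.
We may therefore let $\varepsilon\searrow\beta(f_0)$ in them.

Now suppose that $f_s(q)=f_s(q')$ for some $s\in[0,1]$ and $q\ne q'$.
Let $d(t)$ be the intrinsic distance between $q$ and $q'$ at time $t$; it is continuous in $t$.
We may assume $2c_1\delta<\frac14$.
Then \eqref{Emove} gives
\begin{equation}\label{Edouble}
|f_t(q)-f_t(q')|<\tfrac14t^{\frac1m}\qquad\text{for }s\le t\le1,\ t>0\,.
\end{equation}
We apply \eqref{Echord} with $K=2t^{-1/m}$.
It shows that $d(s)>\frac12s^{1/m}$, which is trivial if $s=0$.
With \eqref{Edouble} it also shows that $d(t)\ne\frac12t^{1/m}$ for $s<t\le1$.
Hence $d(1)>\frac12$.

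On the unit sphere each chord is at least $2/\pi$ times the corresponding intrinsic distance.
By (ii), $f_1$ is within $c\delta$ of a unit sphere in $C^1$.
For small $\delta$ it follows that $|f_1(q)-f_1(q')|\ge\frac12d(1)>\frac14$, contradicting \eqref{Edouble}.
So $f_t$ is an embedding for every $t\ge0$.
By \eqref{Evolarea} the enclosed volume is constant, and therefore $|B_1|R^{n+1}=V_0$.
\end{proof}

\section{Examples}

We finish by justifying the claims of the introduction about \eqref{Esmall} and about sharpness.
Suppose that two immersions satisfy
\begin{equation}\label{Elip}
|(\tilde f-f)(q)-(\tilde f-f)(q')|\le\theta\,|f(q)-f(q')|\qquad\text{for all }q,q'\in\Sigma\,,
\end{equation}
where $\theta\le\frac12$.
Then $\tilde f(U)$ lies within $\theta\diam f(U)$ of a translate of $f(U)$, and $\diam\tilde f(U)\ge\frac12\diam f(U)$.
Hence
\begin{equation}\label{Epert}
\frac{\dev\tilde f(U)}{\diam\tilde f(U)}\le2\,\frac{\dev f(U)}{\diam f(U)}+2\theta\,.
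\end{equation}
In particular, Theorem \ref{Tmain} applies to every smooth $f_0:\Sp^n\rightarrow\R^{n+1}$ for which $f_0-\id$ has Lipschitz constant at most $\varepsilon_0/2$.
Perturbations at widely separated scales do not accumulate in $\beta$, and this gives the following.

\begin{proposition}\label{Pexample}
For every $\varepsilon\in(0,1)$ and $E>0$ there is a smooth embedding $f:\Sp^n\rightarrow\R^{n+1}$, enclosing unit volume, with $\beta(f)<\varepsilon$, area at least $E$, and $\vn{A^o}_n\ge E$.
\end{proposition}
\begin{proof}
Let $f$ be any embedding with $\beta(f)<\varepsilon$.
The coordinates of $f$ satisfy $\sum_i|\nabla f^i|^2=n$, so one of them, $h$, has $\int|\nabla h|^2d\mu\ge\frac12\mu(\Sp^n)$.
Put $\eta=\varepsilon/16$ and
\[
f_N=f+\frac\eta N\sin(Nh)\,\nu\,.
\]
For large $N$, \eqref{Elip} holds with $\tilde f=f_N$ and $\theta=2\eta$, so $f_N$ is an embedding.
By Lemma \ref{Lchord} we may fix $\rho>0$ with $\beta(f,\rho)\le\varepsilon/8$.
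For connected $U$ with $\diam f(U)\le\rho$, the quotient in \eqref{Ebeta} for $f_N$ is at most $\varepsilon/2$ by \eqref{Epert}.
For all other connected $U$ it is at most $\beta(f)+O(1/N)$.
Thus $\beta(f_N)<\varepsilon$ for large $N$.

As $N\rightarrow\infty$ the volume enclosed by $f_N$ tends to that enclosed by $f$.
We also have
\[
g_N=g+\eta^2\cos^2(Nh)\,dh\otimes dh+O(1/N)\,,\qquad
A_N=\eta N\sin(Nh)\inner{\nu,\nu_N}\,dh\otimes dh+O(1)\,,
\]
with $\inner{\nu,\nu_N}\ge\frac12$.
Integration by parts shows that $\int\cos(2Nh)|\nabla h|^2d\mu\rightarrow0$.
So the integrals of $\cos^2(Nh)|\nabla h|^2$ and $\sin^2(Nh)|\nabla h|^2$ have a common limit, which is at least $\frac14\mu(\Sp^n)$.
Since $\sqrt{1+s}\ge1+s/3$ on $[0,1]$, the area of $f_N$ exceeds $(1+\eta^2/13)\mu(\Sp^n)$ for large $N$.
The tracefree part of a symmetric form of rank one has $\sqrt{1-1/n}$ times its norm.
Hence $\int|A^o_N|\,d\mu_N\rightarrow\infty$, and as the area stays bounded, $\vn{A^o_N}_n\rightarrow\infty$.

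Starting from a round sphere, we repeat this construction finitely many times, with $N$ large at each step, and then rescale to unit volume.
\end{proof}

\begin{rmk}
There is a $K_0=K_0(n,p)>1$ such that \eqref{Esmall} holds whenever $\Sigma_0$ is the image of $\Sp^n$ under a $K_0$-quasiconformal homeomorphism of $\R^{n+1}$; compare \cite{MV}.
Otherwise there would be sets $E_j\ni0$ of unit diameter with $\dev E_j>\varepsilon_0$, and $K_j$-quasiconformal homeomorphisms with $K_j\rightarrow1$ that map $E_j$ into spheres.
Compose these maps with similarities so that they fix $0$ and a unit vector.
By compactness and Liouville's theorem \cite{IM}, a subsequence converges locally uniformly to an orthogonal map.
Along it $\dev E_j\rightarrow0$, a contradiction.
\end{rmk}

\begin{rmk}
Estimate \eqref{Emain} is sharp.
Let $f_0$ be the radial graph of $\eta Y$, where $Y$ is a spherical harmonic of degree two with $\max|Y|=1$.
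Then $\beta(f_0)\le c\eta$ by \eqref{Epert}.
In the proof of Proposition \ref{Pstab} we have $y_0=0$, so $\vn{y_\infty}\le c\eta^2$ by \eqref{Eiter}.
For each fixed $j$ we also have $u_j=\eta e^{-\lambda j}Y+O(\eta^2)$.
Hence $R\rightarrow1$ and $\eta^{-1}d_{\mathcal H}(\Sigma_j,\Sp^n_R(x))\rightarrow e^{-\lambda j}$ as $\eta\searrow0$.
So \eqref{Emain} fails with any larger rate, or with any higher power of $\beta(f_0)$.
For the triharmonic heat flow of surfaces, $\lambda=144$.
\end{rmk}

\begin{rmk}
Corollary \ref{Cmain} fails if $\vn{A^o}_n$ is replaced by the scale-invariant quantity $|\Sigma_0|^{1/n-1/r}\vn{A^o}_r$ with $1\le r<n$.
Flatten a cap of radius $s$ on the unit sphere, keeping the curvature bounded, and attach to it a fixed handle scaled by $s$.
Then $\int|A^o|^rd\mu\le cs^{n-r}\rightarrow0$ as $s\searrow0$, but the hypersurface is not diffeomorphic to a sphere.
\end{rmk}

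\end{document}
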